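\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\perm}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Independent generating sets]{An elementary reduction theorem for independent generating sets of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini, Moscatiello and Spiga reduced to almost simple groups the problem of bounding the size of an independent generating set of a finite group by the numbers of generators of its Sylow subgroups. We give a short proof of their theorem, which does not use the classification of the finite simple groups and which extends the range of the exponent from $\eta\geq 2$ to $\eta\geq 1$.
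\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. A generating set of a group $G$ is called independent (or minimal) when none of its elements can be omitted, and $m(G)$ stands for the maximum cardinality of such a set. For a prime $p$, let $d_p(G)$ be the least number of elements generating a Sylow $p$-subgroup of $G$, and let $\pi(G)$ be the set of primes dividing $|G|$. For $N\unlhd G$, we put
$$\delta(G):=\sum_{p\in\pi(G)}d_p(G),\qquad m(G,N):=m(G)-m(G/N),\qquad \delta(G,N):=\delta(G)-\delta(G/N).$$

By a theorem of Guralnick \cite{rg} and Lucchini \cite{al}, $G$ has a generating set with at most $1+\max_p d_p(G)$ elements. Dennis conjectured that the Sylow subgroups also control the large independent generating sets, through the inequality $m(G)\leq\delta(G)$. Lucchini, Moscatiello and Spiga \cite{lms} showed that this holds for soluble groups and fails for all large symmetric groups. They proposed instead a bound polynomial in $\delta(G)$, and their main theorem reduces this to a question on almost simple groups. Using the reduction, Harper \cite{harper} proved that $m(G)\leq 10^{10}\delta(G)^{10}$ for every $G$.

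Our aim is a simpler proof of the reduction. The main theorem of \cite{lms} is the case $\eta\geq2$ of the following statement.

\begin{thm}\label{main}
Let $G$ be a finite group and let $\sigma\geq1$ and $\eta\geq1$ be real numbers. Suppose that $m(X,S)\leq\sigma\cdot|\pi(S)|^\eta$ whenever $X$ is an almost simple group whose socle $S$ is a composition factor of $G$. Then $m(G)\leq\sigma\cdot\delta(G)^\eta$.
\end{thm}

The wider range of $\eta$ improves the quadratic bound obtained in \cite{lms} for groups without composition factors of Lie type.

\begin{cor}\label{coro}
For each $\eta>1$ there is a constant $\sigma_\eta$ such that $m(G)\leq\sigma_\eta\cdot\delta(G)^\eta$ for all finite groups $G$ without composition factors of Lie type.
\end{cor}

In both proofs the essential case is that of a non-abelian minimal normal subgroup $N\cong S^r$, with associated almost simple group $X$. The argument in \cite{lms} takes from Lucchini's papers \cite{min1,min2} a bound for $m(G,N)-m(X,S)$ in terms of the action of $G$ on the simple factors of $N$. It compares this bound with $\delta(G)$ by working at primes that divide $|S|$ but not $|\out S|$ and counting generators of wreath products. Two such primes are needed, and their existence rests on the classification, on Zsigmondy's theorem and on a case analysis of the groups of Lie type. Tate's theorem \cite{tate} is then used to make the induction work.

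Here we prove directly that
\begin{equation}\label{key}
m(G,N)-m(X,S)\leq\delta(G,N)-|\pi(S)|.
\end{equation}
Each generator counted on the left properly refines a block system on the simple factors of $N$. Each refinement creates a new orbit for some Sylow subgroup, and each orbit costs that Sylow subgroup a generator. The last step is valid for \emph{every} prime in $\pi(S)$, so outer automorphism groups and wreath products play no role. The only arithmetical fact needed about $S$ is that its order is not a prime power. The proof of Theorem~\ref{main} assumes only textbook material, such as Burnside's basis theorem and the fact that the transfer is a homomorphism.

Several ideas come from earlier work. Reid \cite[Lemma 2.8]{reid} deduced from Tate's theorem that $d_p(G)$ bounds the number of orbits of a Sylow $p$-subgroup on the non-abelian simple subnormal subgroups of order divisible by $p$, and he applied this to two primes at once. Lemma~\ref{sylow} is a relative form of his bound. Its proof includes the case of Tate's theorem that we need; for a proof of the whole theorem by transfer, see Gagola and Isaacs \cite{gi}. The observation on blocks of prime power size in Lemma~\ref{blocks} appears at the end of \cite[Section 3]{lms}, and Lemma~\ref{subdirect} is a form of Scott's lemma \cite{scott}. The study of $m(G,N)$, including its value for abelian $N$ and its comparison with $m(X,S)$, is due to Lucchini \cite{min1,min2}. The method of projecting generators onto one simple factor and then examining a subdirect product is used for a particular family of groups by Lucchini and Spiga \cite[Section 4.1]{ls}.

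Section~\ref{ssylow} contains the estimate on Sylow subgroups, and Section~\ref{aux} two facts about partitions. We establish \eqref{key}, Theorem~\ref{main} and Corollary~\ref{coro} in Section~\ref{proofs}.

\section{A result on the generators of a Sylow subgroup}\label{ssylow}

When $G$ acts on a finite set $\Omega$, we write $n_p(\Omega)$ for the number of orbits on $\Omega$ of a Sylow $p$-subgroup of $G$. We regard $\F_p$ as an additive group.

\begin{lemma}\label{sylow}
Let $N$ be a non-abelian minimal normal subgroup of $G$, and let $G$ act by conjugation on the set $\Omega$ of simple factors of $N$. Then
$$d_p(G)-d_p(G/N)\geq n_p(\Omega)\quad\text{for every }p\in\pi(N).$$
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$, so that $Q:=P\cap N$ is a Sylow $p$-subgroup of $N$. Call $\lambda\in\Hom(Q,\F_p)$ \emph{invariant} if $\lambda(q^x)=\lambda(q)$ for all $q\in Q$ and $x\in P$. We claim that every invariant $\lambda$ extends to a homomorphism $P\to\F_p$.

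Form the semidirect product $\Gamma:=P\ltimes N$, with multiplication $(x,n)(x',n')=(xx',n^{x'}n')$. By invariance, $\mu(x,q):=\lambda(q)$ is a homomorphism on the subgroup $\Gamma_0:=P\ltimes Q$. Choose a right transversal $T$ of $\Gamma_0$ in $\Gamma$ inside $1\times N$, and consider the transfer homomorphism
$$\tau:\Gamma\to\F_p,\qquad \tau(g):=\sum_{t\in T}\mu(t\,g\,t_g^{-1}),$$
where $t_g\in T$ represents the coset $\Gamma_0tg$. As $N$ is perfect, $\tau$ vanishes on $1\times N$. For $q\in Q$, the element $z:=(q,q^{-1})$ lies in $\Gamma_0$ and centralizes $1\times N$, so $t_z=t$ for all $t\in T$. Therefore
$$\tau(q,1)=\tau(z)=|T|\,\mu(z)=-|N:Q|\,\lambda(q).$$
Since $p$ does not divide $|N:Q|$, a scalar multiple of $x\mapsto\tau(x,1)$ extends $\lambda$, as claimed.

Now $Q$ is the direct product of its intersections with the simple factors of $N$, and these intersections are non-trivial. Collecting them according to the $P$-orbits on $\Omega$, we get $Q=Q_1\times\cdots\times Q_s$ with $s=n_p(\Omega)$ and $1\neq Q_i\unlhd P$. Each $Q_i/[Q_i,P]$ is a non-trivial abelian $p$-group, so there is a non-zero invariant $\lambda_i$ vanishing on all $Q_j$ with $j\neq i$. By the claim, the image of the restriction map $\Hom(P,\F_p)\to\Hom(Q,\F_p)$ contains the linearly independent elements $\lambda_1,\ldots,\lambda_s$. Its kernel is $\Hom(P/Q,\F_p)$. By Burnside's basis theorem, the domain has dimension $d_p(G)$ and the kernel has dimension $d_p(G/N)$.
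\end{proof}

\section{Two auxiliary results}\label{aux}

\begin{lemma}\label{blocks}
Let $G$ act transitively on $\Omega$, and let $\Sigma_0,\ldots,\Sigma_k$ be $G$-invariant partitions of $\Omega$, each a proper refinement of the one before. If $\pi$ is a finite set of at least two primes, then
$$\sum_{p\in\pi}n_p(\Omega)\geq|\pi|+k.$$
\end{lemma}

\begin{proof}
Let $1\leq j\leq k$. The natural map $\Sigma_j\to\Sigma_{j-1}$ is $G$-equivariant and surjective, so $n_p(\Sigma_j)\geq n_p(\Sigma_{j-1})$ for every $p$. By transitivity, its fibres have a common size $b>1$.

Suppose that $n_p(\Sigma_j)=n_p(\Sigma_{j-1})$, and let $P$ be a Sylow $p$-subgroup of $G$. Then the fibre over a block $B\in\Sigma_{j-1}$ lies in a single $P$-orbit. An element taking one member of this fibre to another fixes $B$, so the fibre is an orbit of the stabilizer $P_B$, and $b$ is a power of $p$. This can happen for at most one prime.

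Hence $\sum_{p\in\pi}n_p(\Sigma_j)$ increases strictly with $j$. It is at least $|\pi|$ for $j=0$, and at most $\sum_{p\in\pi}n_p(\Omega)$ for $j=k$.
\end{proof}

Let $N=S_1\times\cdots\times S_r$, where each $S_i$ is isomorphic to the non-abelian simple group $S$. A subgroup $D\leq N$ is \emph{subdirect} if it projects onto every $S_i$. The kernel of the projection $D\to S_i$ is $C_D(S_i)$. Let $\Sigma(D)$ be the partition of $\{S_1,\ldots,S_r\}$ in which $S_i$ and $S_j$ belong to the same part if and only if $C_D(S_i)=C_D(S_j)$.

\begin{lemma}\label{subdirect}
If $D<E$ are subdirect subgroups of $N$, then $\Sigma(E)$ is a proper refinement of $\Sigma(D)$.
\end{lemma}

\begin{proof}
As $C_D(S_i)=D\cap C_E(S_i)$, the partition $\Sigma(E)$ refines $\Sigma(D)$. So it is enough to show that $|D|=|S|^{|\Sigma(D)|}$ for every subdirect $D$.

Let $K_1,\ldots,K_s$ be the distinct subgroups among the $C_D(S_i)$. They are maximal normal subgroups of $D$ with trivial intersection. For $2\leq j\leq s$, each of $K_1,\ldots,K_{j-1}$ maps onto the perfect group $D/K_j\cong S$. Hence so does the iterated commutator $[K_1,\ldots,K_{j-1}]$, which lies in $K_1\cap\cdots\cap K_{j-1}$. Thus each step of the series $D\geq K_1\geq K_1\cap K_2\geq\cdots\geq K_1\cap\cdots\cap K_s=1$ has index $|S|$.
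\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{coro}}\label{proofs}

Let $N\unlhd G$. By an \emph{$N$-pair} of $G$ we mean a pair $(H,Y)$, with $H\leq G$ and $Y\subseteq N$, such that $\langle H,Y\rangle=G$ and $\langle H,Z\rangle\neq G$ for every proper subset $Z$ of $Y$. Note that then $HN=G$ and $H\cap Y=\emptyset$.

\begin{lemma}\label{pairs}
The maximum of $|Y|$ over all $N$-pairs $(H,Y)$ of $G$ is $m(G,N)$.
\end{lemma}

\begin{proof}
Given an $N$-pair $(H,Y)$, lift an independent generating set of $G/N$ of size $m(G/N)$ to a subset $A$ of $H$. Then $H=\langle A,H\cap N\rangle$, so $A\cup(H\cap N)\cup Y$ contains an independent generating set of $G$. This set contains $A$, as one sees modulo $N$, and it contains $Y$, by the definition of an $N$-pair. Hence $m(G)\geq m(G/N)+|Y|$.

Conversely, let $B$ be an independent generating set of $G$ of size $m(G)$. Choose $A\subseteq B$ minimal such that $H:=\langle A\rangle$ satisfies $HN=G$. Then $|A|\leq m(G/N)$. Write each $b\in B\setminus A$ as $h_by_b$ with $h_b\in H$ and $y_b\in N$. For all $C\subseteq B\setminus A$ we have $\langle A,C\rangle=\langle H,y_b\mid b\in C\rangle$. Therefore the $y_b$ are distinct and form a set $Y$ such that $(H,Y)$ is an $N$-pair, with $|Y|\geq m(G)-m(G/N)$.
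\end{proof}

In the next two proofs we use that $\delta(G,N)$ is the sum of the non-negative integers $d_p(G)-d_p(G/N)$.

\begin{lemma}\label{abelian}
If $N$ is an abelian minimal normal subgroup of $G$, then $m(G,N)\leq\delta(G,N)$.
\end{lemma}

\begin{proof}
Take an $N$-pair $(H,Y)$ with $|Y|=m(G,N)$. We may assume that $Y$ contains an element $y$. Since $N$ is abelian and $G=HN$, the only $H$-invariant subgroups of $N$ are $1$ and $N$. Hence $H\cap N=1$ and $N\leq\langle H,y\rangle$, so $|Y|=1$. Let $p$ be the prime dividing $|N|$ and let $R$ be a Sylow $p$-subgroup of $H\cong G/N$. The Sylow $p$-subgroup $RN$ of $G$ maps onto $R\times N/[N,R]$, and $[N,R]<N$. Thus $d_p(G)>d_p(G/N)$.
\end{proof}

\begin{lemma}\label{nonabelian}
Let $N=S_1\times\cdots\times S_r$ be a non-abelian minimal normal subgroup of $G$, with simple factors $S_i$. Let $X$ be the image of the conjugation map $\varphi:N_G(S_1)\to\aut S_1$, an almost simple group with socle $S:=\varphi(N)\cong S_1$. Then \eqref{key} holds, and $\delta(G,N)\geq|\pi(S)|$.
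\end{lemma}

\begin{proof}
As $N$ is not nilpotent, $N\not\leq\frat(G)$. So $N$ has a proper supplement in $G$, and $m(G,N)\geq1$ by Lemma~\ref{pairs}. In the same way, $m(X,S)\geq1$.

Take an $N$-pair $(H,Y)$ with $|Y|=m(G,N)$. Since $N$ acts trivially on $\Omega:=\{S_1,\ldots,S_r\}$, the groups $H$ and $G=HN$ induce the same transitive group on $\Omega$. For $Z\subseteq Y$, put
$$D(Z):=\langle z^h\mid z\in Z,\ h\in H\rangle.$$
This is an $H$-invariant subgroup of $N$, and $\langle H,Z\rangle=HD(Z)$.

We first find $Z\subseteq Y$ with $|Z|\leq m(X,S)$ and $D(Z)$ subdirect. Let $H_1:=N_H(S_1)$. From $G=HD(Y)$ and $D(Y)\leq N_G(S_1)$ we get $N_G(S_1)=H_1D(Y)$. So $X$ is generated by $\varphi(H_1)$ together with the elements $\varphi(y^h)\in S$, for $y\in Y$ and $h\in H$. By Lemma~\ref{pairs}, applied to $S\unlhd X$, at most $m(X,S)$ of these elements are needed. Hence there is $Z\subseteq Y$ with
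$$|Z|\leq m(X,S)\qquad\text{and}\qquad X=\varphi(H_1)\,\varphi(D(Z)).$$
By the first paragraph we may take $Z$ non-empty, and then $D(Z)\neq1$. The projections of $D(Z)$ to the factors $S_i$ are conjugate under $H$, so they are all non-trivial. Thus $\varphi(D(Z))$ is a non-trivial subgroup of $S$. It is normalized by $\varphi(H_1)\varphi(D(Z))=X$, so it equals $S$. Therefore $D(Z)$ projects onto $S_1$, and hence onto every $S_i$.

Now write $Y\setminus Z=\{y_1,\ldots,y_k\}$, so that $k\geq m(G,N)-m(X,S)$. For $0\leq j\leq k$, let $D_j:=D(Z\cup\{y_1,\ldots,y_j\})$. As $(H,Y)$ is an $N$-pair, $y_j\notin D_{j-1}$ for $1\leq j\leq k$. So
$$D_0<D_1<\cdots<D_k$$
is a chain of $H$-invariant subdirect subgroups of $N$. The partitions $\Sigma(D_j)$ of $\Omega$ are $H$-invariant, hence $G$-invariant, and by Lemma~\ref{subdirect} each properly refines the one before. Moreover $|\pi(S)|\geq2$, because $S$ is not nilpotent. Lemmas~\ref{sylow} and~\ref{blocks} now give
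$$\delta(G,N)\geq\sum_{p\in\pi(S)}n_p(\Omega)\geq|\pi(S)|+k,$$
and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
We use induction on $|G|$, the case $G=1$ being clear. Recall that $x^\eta+y^\eta\leq(x+y)^\eta$ for $x,y\geq0$, and that $e\leq\sigma e^\eta$ for every integer $e\geq0$.

Let $N$ be a minimal normal subgroup of $G$. If $N$ is abelian, Lemma~\ref{abelian} gives $m(G,N)\leq\sigma\cdot\delta(G,N)^\eta$. Otherwise, let $X$ and $S$ be as in Lemma~\ref{nonabelian}, and put $e:=\delta(G,N)-|\pi(S)|\geq0$. Then again
$$m(G,N)\leq m(X,S)+e\leq\sigma\cdot|\pi(S)|^\eta+\sigma\cdot e^\eta\leq\sigma\cdot\delta(G,N)^\eta.$$
The hypothesis passes to $G/N$, so
$$m(G)=m(G/N)+m(G,N)\leq\sigma\cdot\delta(G/N)^\eta+\sigma\cdot\delta(G,N)^\eta\leq\sigma\cdot\delta(G)^\eta.\qedhere$$
\end{proof}

Unlike the theorem, the corollary depends on the classification.

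\begin{proof}[Proof of Corollary~$\ref{coro}$]
By Theorem~\ref{main}, it is enough to show that $m(X,S)/|\pi(S)|^\eta$ is bounded as $X$ ranges over the almost simple groups whose socle $S$ is alternating or sporadic. With finitely many exceptions, $S=\alt(n)$ and $X\leq\perm(n)$. Whiston \cite{w} proved that an independent generating set of a subgroup of $\perm(n)$ has at most $n-1$ elements, so $m(X,S)<n$. On the other hand, $|\pi(S)|$ is the number of primes up to $n$, which by Chebyshev's estimate is at least $cn/\log n$ for an absolute constant $c>0$. Since $\eta>1$, the ratio tends to $0$ as $n$ grows.
\end{proof}

\end{document}
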